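\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title[Connectivity of capillary free boundaries]{Connectivity of capillary free boundaries\\ for every contact angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The singular set of the free boundary of an $n$-dimensional minimizing capillary hypersurface is expected to have dimension at most $n-7$, whatever the contact angle. We prove this bound, for all angles, for the singularities at which the regular free boundary is locally disconnected. When $n\le 6$, every entire minimizer has connected regular free boundary, and the wet and dry regions of any minimizer are locally non-tangentially accessible. No symmetry, graphicality or sign condition on the mean curvature of the free boundary is assumed.

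The proofs test stability with the gradient of a harmonic function that is locally constant on the free boundary. For this choice the boundary term cancels exactly.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, let $D\subset\R^{n+1}$ be a smooth container, and let $\sigma\colon\partial D\to(-1,1)$ and $g\colon\overline D\to\R$ be smooth. We study sets $E$ that minimize
\[
\mathcal F(E)=\mathcal H^n(\partial^* E\cap D)+\int_E g\,dx-\int_{\partial^* E\cap\partial D}\sigma\,d\mathcal H^n
\]
with respect to compactly supported perturbations in an open set $U$. Their blow-ups at the wall minimize
\[
\mathcal F_\theta(E)=\mathcal H^n(\partial^* E\cap\R^{n+1}_+)-\cos\theta\,\mathcal H^n(\partial^* E\cap\{x_{n+1}=0\})
\]
in every ball, where $\cos\theta$ is the value of $\sigma$ at the blow-up point. Such sets will be called \emph{entire minimizers}.

\subsection{The free boundary and the two phases}
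We take $E$ relatively open in $\overline D$ and let $M$ be the closure of $\partial^*E\cap D$. The \emph{free boundary} is $\partial M=M\cap\partial D$. It splits the rest of the wall into the \emph{wet region} $W=E\cap\partial D$ and the \emph{dry region} $Z=\partial D\setminus\overline E$.

We write $\Reg(M)$ for the set of points near which $M$ is a smooth hypersurface, possibly with boundary on the wall, and $\Sing(M)$ for its complement in $M$. Their intersections with the wall are $\Reg(\partial M)$ and $\Sing(\partial M)$.

\subsection{Regularity of the free boundary}
The main open problem in this theory is whether
\begin{equation}\label{e:conj}
\dim_{\mathcal H}\Sing(\partial M)\le n-7
\end{equation}
for every contact angle. Equivalently, one asks whether minimizing capillary cones are flat for $n\le6$.

Taylor \cite{T} proved smoothness for $n=2$, and De Philippis and Maggi \cite{DPM} developed the $\eps$-regularity theory in all dimensions. Chodosh, Edelen and Li \cite{CEL} obtained the bound $n-4$, and proved \eqref{e:conj} for angles near $\pi/2$. Pacati, Tortone and Velichkov \cite{PTV} showed that a minimizing cone with $\theta<\pi/2$ is flat in three cases:
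\begin{itemize}
\item $n\le4$ and $H_{\partial M}\ge0$;
\item $n\le6$ and $H_{\partial M}\le0$;
\item $n\le6$ and $\partial M$ is axially symmetric.
\end{itemize}
Wang and Zhang \cite{WZ} then removed the sign condition for $n=4$. This gives the bound $n-5$ for all angles. They also treated $n=5,6$ for explicit ranges of angles around $\pi/2$. Singular minimizing cones with $n=7$ were constructed by Firester, Tsiamis and Wang \cite{FTW}.

For $n=5,6$ and a general angle, these results do not prevent two components of the free boundary from touching, or a dry region from pinching off at a point. We show that this never happens.

\subsection{Main results}
We say that $x\in\partial M$ is \emph{non-separating} if for every small $r>0$ there is $s>0$ such that $\Reg(\partial M)\cap B_s(x)$ lies in a single component of $\Reg(\partial M)\cap B_r(x)$. The remaining points form the set $\Sep(\partial M)\subset\Sing(\partial M)$.

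\begin{theorem}\label{t:dim}
Let $E$ be a minimizer of $\mathcal F$ in $U$. Then $\Sep(\partial M)\cap U$ is empty if $n\le 6$, and
\[
\dim_{\mathcal H}\big(\Sep(\partial M)\cap U\big)\le n-7\qquad\text{if } n\ge7 .
\]
\end{theorem}

In low dimensions there is a global statement.

\begin{theorem}\label{t:entire}
Let $n\le6$ and $\theta\in(0,\pi)$, and let $E$ be an entire minimizer of $\mathcal F_\theta$. Then each of the sets $\Reg(\partial M)$, $W$ and $Z$ is connected.
\end{theorem}

It implies the following scale-invariant estimates, which hold at singular points as well.

\begin{theorem}\label{t:nta}
Let $n\le6$, let $E$ be a minimizer of $\mathcal F$ in $U$, and let $K\subset U\cap\partial D$ be compact. There is $\Lambda\ge1$ such that the following hold for all $x\in\partial M\cap K$ and $r\le1/\Lambda$.
\begin{enumerate}
\item[(i)] $\Reg(\partial M)\cap B_r(x)$ lies in a single component of $\Reg(\partial M)\cap B_{\Lambda r}(x)$.
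\item[(ii)] Both $W\cap B_r(x)$ and $Z\cap B_r(x)$ contain a point at distance at least $r/\Lambda$ from $\partial M$.
\item[(iii)] For each $\eps>0$ there is $\delta>0$ with this property. If $r\le\delta$, any two points of $W\cap B_r(x)$ at distance at least $\eps r$ from $\partial M$ are joined by a curve in $W\cap B_{r/\delta}(x)$ at distance at least $\delta r$ from $\partial M$. The same holds for $Z$.
\end{enumerate}
Apart from $\eps$, the constants depend only on $D,U,K$ and on bounds for $\|\sigma\|_{C^3}$, $\|g\|_{C^3}$ and $(1-|\sigma|)^{-1}$.
\end{theorem}

Properties (ii) and (iii) are local forms of the corkscrew and Harnack chain conditions of Jerison and Kenig \cite{JK}, here for both phases. One consequence is that components of the free boundary cannot merge, split or disappear continuously.

\begin{corollary}\label{c:count}
Let $n\le6$, let $\partial D\subset U$ be compact, and let $E_j$ be minimizers in $U$ for data $(\sigma_j,g_j)$ converging smoothly to $(\sigma,g)$. If $E_j\to E$ in $L^1_{\rm loc}$, then $\partial M_j$ and $\partial M$ have the same number of components for large $j$.
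\end{corollary}

For cones with a smooth link, stability is enough.

\begin{theorem}\label{t:stable}
Let $3\le n\le6$ and $\theta\in(0,\pi)$. Let $M$ be a stable capillary cone, smooth away from the origin, and let $\Sigma$ be a component of its link. Then $H^1(\Sigma,\partial\Sigma;\R)=0$. In particular, $\partial\Sigma$ is connected.
\end{theorem}

\begin{corollary}\label{c:hemi}
In Theorem \ref{t:stable}, suppose that each component of $\partial\Sigma$ lies in some closed hemisphere of $\mathbb S^{n-1}$. Then the cone over $\Sigma$ is flat.
\end{corollary}

The hypothesis holds when $\partial M$ is axially symmetric, so this contains \cite[Theorem 1.2]{PTV}.

\begin{remark}[Optimality and limitations]
For $\theta=\pi/2$, consider
\[
M=\big\{(n-2)(x_1^2+x_{n+1}^2)=x_2^2+\dots+x_n^2,\ x_{n+1}\ge0\big\}.
\]
Its regular free boundary has two components. The cone is stable for $n=7$, so the range in Theorem \ref{t:stable} is optimal. It is minimizing for $n\ge8$ by \cite{L}, so the bound in Theorem \ref{t:dim} cannot be lowered below $n-8$.

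We do \emph{not} prove \eqref{e:conj}. The existence of singular minimizing cones with connected free boundary remains open for $n=5,6$ and general angles.
\end{remark}

\subsection{Strategy and the role of $H_{\partial M}$}
The competitors of \cite{JS,PTV} are functions of the principal curvatures. Their conormal derivative contains a cubic term, which is the source of the sign conditions on $H_{\partial M}$.

We use instead $|\nabla G|$, where $G$ is harmonic on $M$ and takes different constant values on different components of the free boundary. This function satisfies the Robin condition of the Jacobi operator \emph{exactly}. Neither the angle nor $H_{\partial M}$ survives in the resulting inequality. On a cone, that inequality forces $(n-4)^2>4$.

To pass from cones to general minimizers, we must exclude components that hide inside the singular set of every blow-up. We show, in all dimensions, that the Dirichlet energy associated with such a component would grow faster than any power of the radius.

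Testing stability with gradients of harmonic functions goes back to Schoen and Yau \cite{SY}, and was used by Cao, Shen and Zhu \cite{CSZ} to count ends. The boundary computation is the one behind Reilly's formula \cite{R}. Harmonic forms were applied to the index of capillary surfaces by Hong and Saturnino \cite{HS}.

The connectedness of $\Reg(M)$ itself, which we use, is due to Edelen, Li and Zhu \cite{ELZ}; the interior version is due to Bombieri and Giusti \cite{BG}. It holds in every dimension, unlike the connectedness of $\Reg(\partial M)$.

\subsection{Connection with the one-phase Bernoulli problem}
As $\theta\to0$, the capillary problem converges to the one-phase problem \cite{CEL}. There the positive phase is non-tangentially accessible in all dimensions \cite{ACS}. The zero phase need not be: the minimizing cone of De Silva and Jerison \cite{DJ} in $\R^7$ has a separating vertex. So $7$ is the exact threshold for separation in the limit problem.

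A recent preprint \cite{O} proves that one-phase minimizers are smooth for $n\le6$. Its pointwise inequality is specific to harmonic functions on the round sphere, and we do not use it.

\subsection{Plan of the paper}
Section \ref{s:stable} recalls the known facts and proves the stability criterion. Section \ref{s:iso} treats cones with an isolated singularity. Section \ref{s:general} treats general minimizers and contains the proofs of Theorems \ref{t:dim}--\ref{t:nta}.

\section{Stable capillary hypersurfaces}\label{s:stable}

\subsection{The frame at the free boundary}
Let $M\subset\overline{\R^{n+1}_+}$ be minimal, with contact angle $\theta$ and second fundamental form $A$. Along $\Reg(\partial M)$, let $\overline\nu$ be the horizontal unit normal pointing out of $W$. The normal of $M$ and the outer conormal of $\partial M$ are
\[
\nu=\sin\theta\,\overline\nu+\cos\theta\,e_{n+1},\qquad \eta=\cos\theta\,\overline\nu-\sin\theta\,e_{n+1}.
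\]
For an orthonormal frame $\tau_1,\dots,\tau_{n-1}$ of $\partial M$, set $H_{\partial M}=\sum_iD_{\tau_i}\tau_i\cdot\overline\nu$. The vectors $D_{\tau_i}\tau_i$ are horizontal, so
\begin{equation}\label{e:H}
\sum_iD_{\tau_i}\tau_i\cdot\eta=\cos\theta\,H_{\partial M}.
\end{equation}
We call $M$ \emph{stable} if
\begin{equation}\label{e:stab}
\int_M|\nabla\varphi|^2-|A|^2\varphi^2\ \ge\ \cos\theta\int_{\partial M}H_{\partial M}\,\varphi^2
\end{equation}
for all Lipschitz $\varphi$ with compact support in $\Reg(M)$; see \cite[Section 2]{PTV}. Entire minimizers are stable.

\subsection{Known results on minimizers}
A \emph{standard sequence} is a sequence of one of two kinds:
\begin{itemize}
\item entire minimizers of $\mathcal F_\theta$, with $\theta$ fixed;
\item rescalings $(E'_j-x_j)/r_j$, where $r_j\to0$, the points $x_j$ lie in a compact subset of $U\cap\partial D$, and the $E_j'$ are minimizers in $U$ with data bounded as in Theorem \ref{t:nta}.
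\end{itemize}
We use the following facts.

\begin{enumerate}
\item[(F1)] \emph{Compactness and $\eps$-regularity} \cite{DPM,CEL}. Up to a subsequence and a rotation, a standard sequence converges in $L^1_{\rm loc}$ to an entire minimizer $E$. Moreover $M_j\to M$ locally in the Hausdorff sense. Near each point of $\Reg(M)$ the convergence is in $C^2$, up to the boundary and with multiplicity one. The same holds without rescaling for minimizers whose data converge smoothly.

\item[(F2)] \emph{Monotonicity} \cite{KT,CEL}. Entire minimizers satisfy $\mathcal H^n(M\cap B_r(x))\le Cr^n$. Blow-ups at a fixed point of $\partial M$, and blow-downs of entire minimizers, are cones. By the stratification theorem \cite{W}, if $n\ge7$, each point of $\partial M$ outside a set of dimension at most $n-7$ has a tangent cone of the form $C\times\R^{n-6}$. Here $C$ is a six-dimensional minimizing capillary cone.

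\item[(F3)] \emph{Dimension bound} \cite{WZ}. One has $\dim_{\mathcal H}\Sing(\partial M)\le n-5$, and this set is empty for $n\le4$. The interior singular set has dimension at most $n-7$.

\item[(F4)] \emph{Connectedness} \cite{ELZ}. If $E$ is an entire minimizer, then $\Reg(M)$ is connected.
\end{enumerate}

\subsection{A stability criterion}

\begin{definition}
A smooth vector field $X$ on an open subset of $\Reg(M)$ is \emph{admissible} if it is locally the gradient of a harmonic function that is locally constant on $\partial M$. We use the same word for fields on the link of a cone.
\end{definition}

\begin{proposition}\label{p:key}
Let $M$ be stable and let $X$ be admissible on $\Omega\subset\Reg(M)$. Then, for every Lipschitz $\chi$ with compact support in $\Omega$,
\begin{equation}\label{e:key}
\int_M\Big(|\nabla X|^2-\big|\nabla|X|\big|^2+\frac1n|A|^2|X|^2\Big)\chi^2\le\int_M|X|^2|\nabla\chi|^2 .
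\end{equation}
Moreover,
\begin{equation}\label{e:kato}
|\nabla X|^2-\big|\nabla|X|\big|^2\ge\frac1n|\nabla X|^2\qquad\text{almost everywhere.}
\end{equation}
\end{proposition}

\begin{proof}
Write $X=\nabla G$ locally and set $f=|X|$. On $\partial M$ we have $X=G_\eta\,\eta$. Since $G$ is constant along $\partial M$, \eqref{e:H} gives
\[
\sum_i\nabla^2G(\tau_i,\tau_i)=-\cos\theta\,H_{\partial M}G_\eta .
\]
As $\Delta G=0$, it follows that $\nabla^2G(\eta,\eta)=\cos\theta\,H_{\partial M}G_\eta$. Therefore
\begin{equation}\label{e:robin}
\tfrac12\partial_\eta f^2=\cos\theta\,H_{\partial M}f^2\qquad\text{on }\partial M .
\end{equation}
In the interior, the Bochner formula and the Gauss equation give
\[
\tfrac12\Delta f^2=|\nabla X|^2-|AX|^2 .
\]
Expanding the square and integrating $\frac12\nabla f^2\cdot\nabla\chi^2$ by parts, we obtain
\[
\int_M|\nabla(f\chi)|^2=\int_Mf^2|\nabla\chi|^2+\big(|\nabla f|^2-|\nabla X|^2+|AX|^2\big)\chi^2+\cos\theta\int_{\partial M}H_{\partial M}f^2\chi^2 .
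\]
Insert this in \eqref{e:stab} with $\varphi=f\chi$. The boundary integrals cancel.

A trace-free symmetric matrix $B$ of size $n$ satisfies $|B\xi|^2\le\frac{n-1}n|B|^2|\xi|^2$. Taking $B=A$ gives \eqref{e:key}. Taking $B=\nabla X$ gives \eqref{e:kato}, because $f\nabla f=\nabla_XX$.
\end{proof}

\section{Cones with an isolated singularity}\label{s:iso}

\subsection{Homogeneous admissible fields}
The next lemma allows a singular link, as needed in Section \ref{s:general}.

\begin{lemma}\label{l:cone}
Let $3\le n\le6$, let $M$ be a capillary cone, and let $\Sigma=\Reg(M)\cap\mathbb S^n$. Let $Y\in L^2(\Sigma)$ be admissible, and let $X$ be its extension to the cone with homogeneity $-1$. If \eqref{e:key} holds for all radial $\chi\in C_c^\infty(\R^{n+1}\setminus\{0\})$, then $Y\equiv0$.
\end{lemma}

\begin{proof}
Locally, $X$ is the gradient of a $0$-homogeneous harmonic function. With $r=|x|$ we have $\nabla_{\partial_r}X=-X/r$. Hence
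\[
|\nabla X|^2=r^{-4}\big(|\nabla_\Sigma Y|^2+2|Y|^2\big),\qquad
\big|\nabla|X|\big|^2=r^{-4}\big(\big|\nabla_\Sigma|Y|\big|^2+|Y|^2\big).
\]
Set
\[
\mathcal D=\int_\Sigma\frac{1}{n-1}|\nabla_\Sigma Y|^2+\frac1n|A|^2|Y|^2 .
\]
By \eqref{e:key}, and by \eqref{e:kato} in dimension $n-1$,
\[
\Big(\mathcal D+\int_\Sigma|Y|^2\Big)\int_0^\infty\chi^2r^{n-5}\,dr\le\int_\Sigma|Y|^2\int_0^\infty(\chi')^2r^{n-3}\,dr .
\]
The infimum of the quotient of the two radial integrals is the Hardy constant $(n-4)^2/4$. Thus
\[
\mathcal D\le\Big(\frac{(n-4)^2}4-1\Big)\int_\Sigma|Y|^2\le0 .
\]
So $Y$ is parallel and $|A||Y|\equiv0$. The Bochner formula on $\Sigma$ then reads
\[
0=\operatorname{Ric}_\Sigma(Y,Y)=(n-2)|Y|^2-|AY|^2=(n-2)|Y|^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:stable}}
By Hodge theory with boundary \cite{S}, every class in $H^1(\Sigma,\partial\Sigma;\R)$ contains a closed and co-closed form whose restriction to $\partial\Sigma$ vanishes. The dual vector field is admissible. We extend it by zero to the other components of the link. It vanishes by Proposition \ref{p:key} and Lemma \ref{l:cone}.

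The boundary $\partial\Sigma$ is nonempty, because $x_{n+1}$ is positive in the interior and satisfies $\Delta_\Sigma x_{n+1}=-(n-1)x_{n+1}$. Finally, the exact sequence
\[
H^0(\Sigma)\to H^0(\partial\Sigma)\to H^1(\Sigma,\partial\Sigma)=0
\]
shows that $\partial\Sigma$ is connected. \qed

\subsection{Proof of Corollary \ref{c:hemi}}
Since $\partial\Sigma$ is connected, there is a horizontal unit vector $e$ with $x\cdot e\ge0$ on $\partial\Sigma$. The functions $x\cdot e$ and $x_{n+1}$ both solve $\Delta_\Sigma w=-(n-1)w$. On $\partial\Sigma$ we have $x_{n+1}=0$ and $\partial_\eta x_{n+1}=-\sin\theta$. Green's formula therefore gives
\[
\int_{\partial\Sigma}x\cdot e=0 .
\]
Hence $\partial\Sigma$ is the equator $\{x\cdot e=0\}$, and $\nu$ equals a constant vector $\nu_0$ along it. The function $x\cdot\nu_0$ solves the same equation and has zero Cauchy data on $\partial\Sigma$. By unique continuation it vanishes on $\Sigma$. \qed

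\section{The general case}\label{s:general}

If $E$ is an entire minimizer, so is $E\times\R$, and the product changes none of the properties considered below. In statements about a single entire minimizer we may therefore assume $n\ge5$. Unless stated otherwise, constants depend only on $n$ and $\theta$.

\subsection{The regularity scale}
For $x\in M$, let $\rho(x)$ be the supremum of the radii $r$ such that $B_r(x)\subset U$ contains no singular point and $|A|\le1/r$ on $M\cap B_r(x)$. For entire minimizers, $U=\R^{n+1}$. We set $\rho=0$ on $\Sing(M)$.

The function $\rho$ is $1$-Lipschitz, unless it is identically infinite, and it is positive on $\Reg(M)$. By (F1),
\begin{equation}\label{e:lsc}
\rho(x)\le\liminf_j\rho_j(x_j)\qquad\text{whenever } M_j\ni x_j\to x .
\end{equation}

The curvature bound and the contact angle condition provide uniform charts. There is $c_0\in(0,\frac12]$ such that, for $y\in\Reg(\partial M)$, the intrinsic ball of radius $c_0\rho(y)$ about $y$ lies in a graph over a half-ball type domain, with scale-invariant $C^2$ bounds. The free boundary of this graph is a connected $(n-1)$-dimensional disc of radius comparable to $\rho(y)$.

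The next estimate is of the type proved in \cite{CN}. We give a direct proof.

\begin{lemma}\label{l:int}
Let $n\ge5$. Every entire minimizer satisfies
\[
\int_{M\cap B_r(x)}\rho^{-q}\le Cr^{n-q}\qquad\text{for all } x,\ r\ \text{and}\ 0\le q\le\tfrac92 .
\]
\end{lemma}

\begin{proof}
By H\"older's inequality and (F2), it suffices to take $q=9/2$. Set $s=n-q$, so that $s>n-5$. Let $\mathcal A$ be the class of all translates of entire minimizers of $\mathcal F_\theta$. It is invariant under dilations.

We claim that there is $\delta>0$ with the following property. For each member of $\mathcal A$ there are finitely many open balls $B_{r_i}(x_i)$ with
\[
\sum_ir_i^s\le\tfrac12,\qquad \rho\ge\delta\quad\text{on }M\cap\overline B_1\setminus\bigcup_iB_{r_i}(x_i).
\]
Otherwise take a sequence that violates this with $\delta=1/j$. A subsequence converges to a member of $\mathcal A$ or, if the wall escapes to infinity, to a possibly empty area-minimizing boundary. By (F3), the singular set of the limit in $\overline B_1$ is compact and $\mathcal H^s$-null. Cover it by finitely many balls with $\sum r_i^s\le\frac12$. By \eqref{e:lsc}, the same balls work for large $j$ with a fixed $\delta$. This is a contradiction.

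Now let
\[
I_k=\sup_{\mathcal A}\int_{M\cap B_1}\min\{\rho^{-q},k\},
\]
which is finite by (F2). Rescaling each of the balls above gives
\[
I_k\le C\delta^{-q}+\sum_ir_i^sI_k\le C\delta^{-q}+\tfrac12I_k .
\]
Thus $I_k$ is bounded independently of $k$. Let $k\to\infty$ and rescale.
\end{proof}

We remove the singular set with the cut-off
\[
\zeta_\eps=\min\{(\rho/\eps-1)_+,1\}.
\]
It satisfies $|\nabla\zeta_\eps|\le2\rho^{-1}\mathbf 1_{\{\rho\le2\eps\}}$.

\begin{lemma}\label{l:regpts}
For every minimizer, $\Reg(\partial M)$ is dense in $\partial M$. For an entire minimizer with $M\neq\emptyset$, the function $\rho$ is unbounded on $\Reg(\partial M)$.
\end{lemma}

\begin{proof}
We first show that a nonempty minimizing cone has a regular free boundary point. Otherwise $\Sigma=\Reg(M)\cap\mathbb S^n$ has no boundary, and by Lemma \ref{l:int}
\[
(n-1)\int_\Sigma x_{n+1}\zeta_\eps=\int_\Sigma\nabla x_{n+1}\cdot\nabla\zeta_\eps\longrightarrow0 .
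\]
This is impossible, since $x_{n+1}>0$ on $\Sigma$. Both statements now follow by applying (F1) and \eqref{e:lsc} to a tangent cone and to a blow-down, respectively.
\end{proof}

\subsection{Harmonic functions with locally constant boundary values}
Let $E$ be an entire minimizer with $\rho$ finite, and let $\Gamma$ be a nonempty union of components of $\Reg(\partial M)$. Using the intrinsic distance of $\Reg(M)$, define
\[
h=\Big(1-\frac{\dist_M(\cdot,\Gamma)}{c_0\rho}\Big)_+ .
\]
By the choice of $c_0$,
\begin{equation}\label{e:h}
h=\mathbf 1_\Gamma\quad\text{on }\Reg(\partial M),\qquad|\nabla h|\le C/\rho .
\end{equation}

Let $e(R)$ be the least Dirichlet energy on $\Reg(M)\cap B_R$ among functions with trace $\mathbf 1_\Gamma$ on $\Reg(\partial M)\cap B_R$. No condition is imposed on $\partial B_R$. By \eqref{e:h} and Lemma \ref{l:int},
\begin{equation}\label{e:growth}
e(R)\le CR^{n-2}.
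\end{equation}
The direct method and truncation give a minimizer $G_R$ with values in $[0,1]$. It is harmonic and smooth up to $\Reg(\partial M)$, so $\nabla G_R$ is admissible.

Let $G$ be any harmonic function on $\Reg(M)\cap B_R$ with values in $[0,1]$ that is locally constant on the free boundary. Elliptic estimates in the uniform charts give
\begin{equation}\label{e:grad}
|\nabla G(x)|\le\frac C{\min\{\rho(x),R-|x|\}}.
\end{equation}
Consequently, on compact subsets of $B_R$,
\[
\int|\nabla G|^2|\nabla\zeta_\eps|^2\le C\int_{\{\rho\le2\eps\}}\rho^{-4}\longrightarrow0
\]
by Lemma \ref{l:int}. We apply \eqref{e:key} to $\chi\zeta_\eps$ and let $\eps\to0$. It follows that \emph{\eqref{e:key} holds for $X=\nabla G$ and every Lipschitz $\chi$ with compact support in $B_R$}. In particular, by \eqref{e:kato},
\begin{equation}\label{e:cacc}
\int_{M\cap B_{3R}}|\nabla^2G_{4R}|^2\le\frac{C}{R^2}\,e(4R).
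\end{equation}

\begin{proposition}\label{p:mincone}
If $n\le6$ and $M$ is a minimizing capillary cone, then $\Reg(\partial M)$ is connected.
\end{proposition}

\begin{proof}
If the vertex is regular, the cone is flat. Otherwise $\rho$ is finite and $1$-homogeneous, and $\Sigma=\Reg(M)\cap\mathbb S^n$ is connected by (F4).

Let $\Gamma$ be a component of $\Reg(\partial M)$. The function $h$ is $0$-homogeneous and has finite energy on $\Sigma$. Minimizing the energy on $\Sigma$ with trace $\mathbf 1_\Gamma$, we obtain a harmonic function $G\colon\Sigma\to[0,1]$ with $\nabla G\in L^2(\Sigma)$.

The $0$-homogeneous extension of $G$ is bounded and harmonic on $\Reg(M)$. As shown above, \eqref{e:key} holds for its gradient and all radial cut-offs. Lemma \ref{l:cone} implies that $G$ is constant. Hence $\Gamma=\Reg(\partial M)$.
\end{proof}

\subsection{Limits of components}\label{ss:limits}
Let $E_j\to E$ be a standard sequence, let $R_j\to\infty$, and let $\Gamma_j$ be a union of components of $\Reg(\partial M_j)\cap B_{R_j}$.

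By (F1), each compact connected piece of $\Reg(\partial M)$ is approximated by a connected piece of $\Reg(\partial M_j)$. That piece is either contained in $\Gamma_j$ or disjoint from it. After passing to a diagonal subsequence, each component of $\Reg(\partial M)$ is eventually of one of these two types. We call the union $\Gamma$ of the components of the first type the \emph{limit} of $\Gamma_j$. It has two properties.

\begin{enumerate}
\item[(a)] If $\rho_j\le L$ on $\Gamma_j$, then $\rho\le L$ on $\Gamma$. This is \eqref{e:lsc}.

\item[(b)] If $\Gamma_j$ contains a bounded sequence of points $y_j$ with $\inf_j\rho_j(y_j)>0$, then $\Gamma\ne\emptyset$. Indeed, $\Gamma_j$ then contains $(n-1)$-discs of fixed size and bounded curvature. They subconverge to an $(n-1)$-disc in $\partial M$, which contains a regular point by (F3).
\end{enumerate}

Given $T\ge1$, we call $y\in\Gamma$ a \emph{$T$-peak} if $\rho(y)<\infty$ and $\rho\le2\rho(y)$ on $\Gamma\cap B_{T\rho(y)}(y)$.

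\begin{lemma}\label{l:peak}
Let $x\in\Gamma$, and suppose that $\rho\le L$ on $\Gamma\cap B_{2TL}(x)$. Then there is a $T$-peak $y$ with $\rho(y)\le L$ and $|x-y|<T\rho(y)$.
\end{lemma}

\begin{proof}
Set $y_0=x$. If $y_k$ is not a $T$-peak, choose $y_{k+1}\in\Gamma\cap B_{T\rho(y_k)}(y_k)$ with $\rho(y_{k+1})>2\rho(y_k)$. By induction, $|y_k-x|<T\rho(y_k)$ and $\rho(y_k)\le L$. Since $\rho(y_k)\ge2^k\rho(x)$, the process stops.
\end{proof}

\subsection{Exclusion of thin components}
The results of this subsection hold in every dimension.

\begin{lemma}\label{l:hess}
There are $T\ge1$ and $c>0$ with the following property. Let $E$ be an entire minimizer, let $\Gamma$ be a union of components of $\Reg(\partial M)$, and let $y\in\Gamma$ be a $T$-peak. Set $r=\rho(y)$. If $G\colon\Reg(M)\cap B_{Tr}(y)\to[0,1]$ is harmonic with trace $\mathbf 1_\Gamma$, then
\[
\int_{M\cap B_{Tr}(y)}|\nabla^2G|^2\ge c\,r^{n-4}.
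\]
\end{lemma}

\begin{proof}
Suppose the statement fails for $T=j$ and $c=1/j$, and normalize to $y=0$ and $r=1$. Pass to a limit $E$. By (a) and (b), the limit $\Gamma$ of the sets $\Gamma_j\cap B_j$ is nonempty, and $\rho\le2$ on it.

By elliptic estimates, the functions $G_j$ subconverge on $\Reg(M)$ to a function $G$ with values in $[0,1]$, trace $\mathbf 1_\Gamma$ and $\nabla^2G=0$. By (F4), $|\nabla G|$ is constant.

Lemma \ref{l:regpts} provides points of $\Reg(\partial M)$ where $\rho$ is arbitrarily large. By \eqref{e:grad}, the constant $|\nabla G|$ must be zero, so $G$ is constant. But those points lie outside $\Gamma$, so $G$ takes both values $0$ and $1$. This is a contradiction.
\end{proof}

\begin{proposition}\label{p:thin}
Let $E$ be an entire minimizer, and let $\Gamma$ be a nonempty union of components of $\Reg(\partial M)$. Then $\rho$ is unbounded on $\Gamma$.
\end{proposition}

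\begin{proof}
Suppose that $\rho\le L$ on $\Gamma$. By Lemma \ref{l:regpts}, $\Gamma\neq\Reg(\partial M)$. By (F4), it follows that $e(R)>0$ for large $R$.

Let $T$ be as in Lemma \ref{l:hess}, and let $R\ge2TL$. By Lemma \ref{l:peak}, each point of $\Gamma\cap B_{2R}$ lies in a ball $B_{T\rho(y)}(y)\subset B_{3R}$ centered at a $T$-peak. Vitali's lemma gives disjoint balls
\[
B^i=B_{Tr_i}(y_i),\qquad r_i=\rho(y_i)\le L,
\]
of this kind, such that the concentric balls $5B^i$ cover $\Gamma\cap B_{2R}$.

We claim that the balls $11B^i$ cover $\{h>0\}\cap B_R$. Let $z$ belong to this set. There is $x\in\Gamma$ with $|z-x|<\rho(z)/2$. Since $\rho$ is $1$-Lipschitz, this gives $|z-x|\le\rho(x)\le L$. Thus $x\in B_{2R}$, and so $x\in5B^i$ for some $i$. Then $\rho(x)\le6Tr_i$, and hence $z\in11B^i$, as claimed.

We use $h$ as a competitor for $e(R)$. Applying in turn \eqref{e:h}, Lemma \ref{l:int}, Lemma \ref{l:hess} and \eqref{e:cacc}, we find
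\begin{align*}
e(R)&\le C\sum_i\int_{M\cap11B^i}\rho^{-2}\le C\sum_ir_i^{n-2}\le CL^2\sum_ir_i^{n-4}\\
&\le CL^2\int_{M\cap B_{3R}}|\nabla^2G_{4R}|^2\le\frac{CL^2}{R^2}\,e(4R).
\end{align*}
Hence $e(4R)\ge4^ne(R)>0$ for all large $R$. This contradicts \eqref{e:growth}.
\end{proof}

Connectedness can now be transferred from a limit to the approximating sequence.

\begin{proposition}\label{p:transfer}
Let $E_j\to E$ be a standard sequence, let $R_j\to\infty$, and assume that $\Reg(\partial M)$ is connected. Then, for large $j$, the set $\Reg(\partial M_j)\cap B_1$ lies in a single component of $\Reg(\partial M_j)\cap B_{R_j}$.
\end{proposition}

\begin{proof}
Let $\Gamma_j$ be any component of $\Reg(\partial M_j)\cap B_{R_j}$ that meets $B_1$. We claim that
\[
\delta_j:=\sup_{\Gamma_j\cap B_2}\rho_j
\]
is bounded away from zero.

Suppose that $\delta_j\to0$ along a subsequence. Apply Lemma \ref{l:peak} at a point of $\Gamma_j\cap B_1$, with $L=\delta_j$ and $T_j=1/(2\delta_j)$. This gives $T_j$-peaks $y_j\in B_2$. Rescale about $y_j$ by the factor $\rho_j(y_j)$. The result is again a standard sequence.

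By (a) and (b), the rescaled sets $\Gamma_j$, intersected with $B_{T_j}$, have a nonempty limit on which $\rho\le2$. This contradicts Proposition \ref{p:thin} and proves the claim.

Now suppose that, along a subsequence, two distinct components meet $B_1$. By the claim and (b), both have nonempty limits. These limits are disjoint unions of components of $\Reg(\partial M)$. This is impossible, since $\Reg(\partial M)$ is connected.
\end{proof}

\subsection{Proof of Theorem \ref{t:entire}}
Let $E_j=E/j$. A subsequence converges to a minimizing cone, whose regular free boundary is connected by Proposition \ref{p:mincone}. Any two points of $\Reg(\partial M)$ are rescaled into $B_1$ for large $j$. By Proposition \ref{p:transfer}, they lie in the same component. So $\Reg(\partial M)$ is connected.

If $\partial M=\emptyset$, one of $W$ and $Z$ is the whole wall and the other is empty. Otherwise, let $W'$ be a component of $W$. By (F3), the complement of $\Sing(\partial M)$ in the wall is connected. Hence the boundary of $W'$ contains a regular point.

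Near a regular point, $W$ is exactly one side of $\partial M$. So the regular points in the boundary of $W'$ form an open and closed subset of $\Reg(\partial M)$, which must be all of it. Two distinct components of $W$ cannot share a regular boundary point. Therefore $W'=W$. The same argument applies to $Z$. \qed

\subsection{Proof of Theorem \ref{t:dim}}
Suppose that some tangent cone at $x$, obtained along radii $r_j\to0$, has connected regular free boundary. Given a small $r>0$, apply Proposition \ref{p:transfer} to $(E-x)/r_j$ with $R_j=r/r_j$. It shows that the definition of a non-separating point is satisfied with $s=r_j$ for large $j$.

If $n\le6$, every tangent cone has connected regular free boundary by Proposition \ref{p:mincone}. If $n\ge7$, so does every cone of the form $C\times\R^{n-6}$. The conclusion follows from (F2). \qed

\subsection{Proof of Theorem \ref{t:nta}}
We argue by contradiction in each case. We take counterexamples with $\Lambda=j$, or with $\delta=1/j$ in (iii), and rescale them about $x_j$ by $r_j\to0$. A subsequence converges to an entire minimizer $E$ with $0\in\partial M$.

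By (F1) and Lemma \ref{l:regpts}, $\partial M_j\to\partial M$ locally in the Hausdorff sense. We identify the rescaled walls with their limit. Then every compact subset of $W$ lies in $W_j$ for large $j$, and likewise for $Z$.

A failure of (i) contradicts Theorem \ref{t:entire} and Proposition \ref{p:transfer}.

For (ii), Lemma \ref{l:regpts} gives a regular point of $\partial M$ in $B_1$. So both $W\cap B_1$ and $Z\cap B_1$ contain closed balls of the wall. These balls lie in $W_j$ and $Z_j$ for large $j$, a contradiction.

For (iii), the two points subconverge to points at distance at least $\eps$ from $\partial M$. The limit points must belong to $W$. By Theorem \ref{t:entire}, they are joined by a curve in $W$. A fixed compact neighborhood of this curve lies in $W_j$ for large $j$, again a contradiction. The proof for $Z$ is the same. \qed

\subsection{Proof of Corollary \ref{c:count}}
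Apply Theorem \ref{t:nta} with $K=\partial D$. The constant $\Lambda$ can be chosen the same for $E$ and for all $E_j$ with $j$ large.

By (i) and the density of regular points, two points of the free boundary at distance less than $1/\Lambda$ lie in the closure of one component of its regular part. So distinct components of $\partial M$ are at distance at least $1/\Lambda$, and the same is true for $\partial M_j$.

By (F1) and Lemma \ref{l:regpts}, the Hausdorff distance between $\partial M_j$ and $\partial M$ is eventually less than $1/(4\Lambda)$. Each component of one set is then within that distance of exactly one component of the other. This gives a bijection between the components. \qed

\end{document}
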